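\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\pj}{{{\mathbb P}^1}}
\newcommand{\pii}{{{\mathbb P}^2}}
\newcommand{\piii}{{{\mathbb P}^3}}
\newcommand{\piv}{{{\mathbb P}^4}}
\newcommand{\pv}{{{\mathbb P}^5}}
\newcommand{\pvi}{{{\mathbb P}^6}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\scv}{\mathscr{V}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\step}[2]{\par\vskip2mm\noindent{\bf #1.}\quad\emph{#2}\par\vskip2mm\noindent\ignorespaces}

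\begin{document}

\title[Vector bundles with $c_1 = 5$ on $\mathbb{P}^n$]{A short classification of globally generated vector bundles with $c_1 = 5$ on $\mathbb{P}^n$, $n \geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Anghel, Coand\u{a} and Manolache describing the globally generated vector bundles $E$ with $c_1 = 5$ on $\mathbb{P}^n$, $n \geq 4$. The direct image of $E(-1)$ on the Grassmannian of lines of $\mathbb{P}^4$ is a vector bundle of rank 5, so its sixth Chern class vanishes. This equation disposes of almost all the numerical possibilities, and the remaining ones are treated with Beilinson's theorem and a lemma on space curves. The proof uses no classification on $\mathbb{P}^2$ or $\mathbb{P}^3$, no classification for smaller $c_1$, and no result about stable sheaves.
\end{abstract}

\maketitle
\tableofcontents

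\section*{Introduction}

This paper is concerned with globally generated vector bundles with first Chern class $c_1 = 5$ on $\p^n$, $n \geq 4$, over an algebraically closed field $k$ of characteristic 0. The bundles with $c_1 \leq 3$ were determined by Sierra and Ugaglia \cite{su}, \cite{su2} and, for $c_1 = 3$, also by Anghel and Manolache \cite{am}. Anghel, Coand\u{a} and Manolache went on to $c_1 = 4$ in \cite{acm1}, to $c_1 = 5$ on $\piii$ in \cite{acm3}, and to $c_1 = 5$ in higher dimension in \cite{acm}. Our aim is a new proof of the main result of the last paper.

\begin{thm}[Anghel, Coand\u{a}, Manolache]\label{T:main}
Suppose that $n \geq 4$ and that $E$ is a vector bundle on $\p^n$ which is globally generated and indecomposable, with $c_1 = 5$ and $\tH^0(E^\vee) = \tH^1(E^\vee) = 0$. Then $E$ belongs to the following list:
\begin{enumerate}
\item[(i)] $\sco_{\p^n}(5)$;
\item[(ii)] $P(\sco_{\p^n}(5))$;
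\item[(iii)] on $\piv$, the bundles with an exact sequence
\[
0 \lra \Omega^3(3) \lra \Omega^2(2) \oplus \Omega^1(1) \lra E(-1) \lra 0\, ;
\]
\item[(iv)] on $\piv$, the bundles with an exact sequence
\[
0 \lra E(-1) \lra \Omega^2(2) \oplus \Omega^1(1) \lra \sco \lra 0\, ;
\]
\item[(v)] on $\pv$, the bundles with an exact sequence
\[
0 \lra \Omega^4(4) \lra \Omega^2(2) \lra E(-1) \lra 0\, ;
\]
\item[(vi)] on $\pv$, the bundles with an exact sequence
\[
0 \lra E(-1) \lra \Omega^2(2) \lra \sco \lra 0\, ;
\]
\item[(vii)] $\Omega_\pvi^1(2)$;
\item[(viii)] $\Omega_\pvi^4(5)$.
\end{enumerate}
\end{thm}

Here $P(E)$ is defined by the exact sequence $0 \ra P(E)^\vee \ra \tH^0(E) \otimes \sco \ra E \ra 0$. Since $c_2(E) + c_2(P(E)) = 25$, it is enough to study the bundles with $c_2 \leq 12$.

The proof in \cite{acm}, which is the only one we know of, examines the bundles with $c_1 = 5$ on $\piii$ and decides which of them extend. It relies on the classifications on $\pii$ and for $c_1 \leq 3$, on a separate analysis in \cite{acm3} of the bundles on $\piii$ with $\tH^0(E(-2)) \neq 0$, and on a case by case study of spectra of stable bundles. None of this is needed below.

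\vskip2mm

In Section~\ref{S:prelim} we treat the bundles whose modules $\tH^i_\ast(E)$, $1 \leq i \leq n-2$, are small and concentrated in degree $-1-i$. We call them \emph{diagonal}. They account for items (i), (ii), (vii) and (viii), and the property can be tested on hyperplanes.

Section~\ref{S:p4} contains the main point. On every line $L \subset \piv$ one has $\h^0(E_L(-1)) = 5$ and $\h^1(E_L(-1)) = 0$. Thus $E$ defines a bundle of rank 5 on the 6-dimensional Grassmannian of lines, and the vanishing of its class $c_6$ is an equation between the Chern classes of $E$. The equation forces the integer $m := \frac{1}{2}(5c_2 - 40 - c_3)$ to be at most 1, unless $(c_2, c_3, c_4) = (12, 16, 8)$. For $m \leq 1$ we show that $E$ is diagonal, with the help of a lemma on space curves proved in Appendix~\ref{A:curves}. The exceptional Chern classes lead to item (iii) and, in Section~\ref{S:pn}, to item (v).

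\vskip2mm

Several ideas come from earlier work. The reduction to $c_2 \leq 12$ is that of Sierra and Ugaglia. We follow \cite{acm} in using Severi's theorem, in applying the Bilinear Map Lemma to all hyperplanes at once, and in concluding with Beilinson monads; Lemma~\ref{L:monad} condenses two arguments of that paper. Direct images on Grassmannians are described in terms of Beilinson monads by Eisenbud and Schreyer \cite{es}. Our equation $c_6 = 0$ plays the role that the 6-secant formula of Le Barz \cite{lb} has in the study of surfaces in $\piv$; see, for example, Popescu and Ranestad \cite{pr}. Splitting criteria like Lemma~\ref{L:split} are well known (compare \cite{mm}), and positivity arguments related to Lemma~\ref{L:segre} occur in \cite[Sect.~1]{acm1} and \cite[Sect.~3]{lt}. The results that we quote without proof are classical, and are stated where they are used.

\vskip5mm

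\noindent
{\bf Notation.}\quad (i) $\p^n$ is the space of lines in $V := k^{n+1}$, and $\Omega^j$ stands for $\Omega^j_{\p^n}$. Chern classes on $\p^n$ are viewed as integers. The bundle $\Omega^j(j+1)$ is globally generated, with $c_1 = \binom{n-1}{j}$.

(ii) $G_X$ is the restriction of a bundle $G$ to $X$, $sG$ is the sum of $s$ copies of $G$, $\h^i(G) := \dim \tH^i(G)$ and $\tH^i_\ast(G) := \bigoplus_l \tH^i(G(l))$. We say that $G$ is \emph{acyclic} if $\tH^i(G) = 0$ for all $i \geq 0$.

(iii) A globally generated bundle $E$ is called \emph{standard} if $\tH^0(E^\vee) = \tH^1(E^\vee) = 0$ or, equivalently, $\tH^n(E(-n-1)) = \tH^{n-1}(E(-n-1)) = 0$.

(iv) A curve $C \subset \piii$ is \emph{ACM} if $\tH^1_\ast(\sci_C) = 0$. Complete intersections are ACM, and so are the curves linked to them \cite{ps}.

\section{Preliminaries}\label{S:prelim}

\begin{remark}\label{R:complement}
Let $E$ be a globally generated vector bundle on $\p^n$, $n \geq 2$.

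(a) A \emph{complement} of $E$ is a bundle $F$ with an exact sequence $0 \ra F^\vee \ra N\sco \ra E \ra 0$. This relation is symmetric and is preserved by restriction to linear subspaces. One has $c(F) = c(E^\vee)^{-1}$ and, by Serre duality,
\begin{equation}\label{E:duality}
\tH^i(E(l)) \simeq \tH^{n-1-i}(F(-n-1-l))^\vee \quad \text{if } 1 \leq i \leq n-2 \text{ or } -n \leq l \leq -1\, .
\end{equation}

(b) $P(E)$ is a standard complement of $E$. If $E$ itself is standard then $\tH^0(P(E)) \simeq \tH^0(E)^\vee$, hence $P(P(E)) \simeq E$. Since $P$ commutes with direct sums, it takes indecomposable standard bundles to indecomposable ones.
\end{remark}

\begin{lemma}\label{L:segre}
Let $E$ be a globally generated bundle on $\p^n$, $n \geq 2$, with complement $F$.

\emph{(a)} If $\tH^0(E(-a)) \neq 0$ then $c_n(F) \geq a\, c_{n-1}(F)$.

\emph{(b)} If $\tH^0(E(-2)) = 0$ and $\h^0(E(-1)) \geq 2$ then $c_n(F) - 2c_{n-1}(F) + c_{n-2}(F) \geq 0$.
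\end{lemma}

\begin{proof}
Let $r$ be the rank of $E$. On the projective bundle of rank 1 quotients of $E$, let $\xi$ be the tautological class and $h$ the pull-back of the hyperplane class. Then $\xi$ is nef and $\xi^{r-1+i}h^{n-i} = c_i(F)$. In (a) the class $\xi - ah$ is effective, so $(\xi - ah)\xi^{n+r-2} \geq 0$. In (b) no non-zero section of $E(-1)$ vanishes on a hypersurface, so the divisors in $\vert \xi - h \vert$ are prime. Two of them meet properly, whence $(\xi - h)^2\xi^{n+r-3} \geq 0$.
\end{proof}

\begin{lemma}\label{L:bml}
Let $G$ be a vector bundle on $\p^n$. In each of the following assertions, the hypotheses are supposed to hold for \emph{every} hyperplane $H$.

\emph{(a)} If $\tH^{i-1}(G_H) = 0$, and $\h^i(G) < n$ or $\h^i(G_H) < n$, then $\tH^i(G(-1)) = 0$.

\emph{(b)} If $\tH^i(G_H) = 0$, and $\h^i(G(-1)) < n$ or $\h^{i-1}(G_H) < n$, then $\tH^i(G) = 0$.

\emph{(c)} If $G_H$ has cohomology only in degree $i$, of dimension $< n$, then $G$ has cohomology only in degree $i$, $G(-1)$ only in degree $i+1$, and $\h^i(G) + \h^{i+1}(G(-1)) = \h^i(G_H)$.
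\end{lemma}

\begin{proof}
The Bilinear Map Lemma \cite[Lemma~5.1]{ha} says that if $A$, $B$ are non-zero vector spaces and $A \times B \ra C$ is a bilinear map without zero divisors, then $\dim C \geq \dim A + \dim B - 1$. In (a), every non-zero linear form maps $\tH^i(G(-1))$ injectively into $\tH^i(G)$, and the cokernel embeds into $\tH^i(G_H)$. If $\tH^i(G(-1)) \neq 0$, this cokernel has dimension $\geq n$, contrary to the hypothesis. Assertion (b) is Serre dual to (a), and (c) follows from (a) and (b).
\end{proof}

\begin{remark}\label{R:beilinson}
Let $E$ be a vector bundle on $\p^n$. By Beilinson's theorem (see \cite[Thm.~6.1]{efs}), $E(-1)$ is the only cohomology sheaf, in degree 0, of a complex with terms
\[
B^p = \bigoplus_{j=0}^n \tH^{p+j}(E(-1-j)) \otimes \Omega^j(j)\, ,
\]
in which the components $\Omega^j(j) \ra \Omega^{j'}(j')$ of the differential vanish unless $j' < j$. We call it the \emph{monad} of $E(-1)$. A non-zero complex of this kind is never exact. Indeed, for $0 \leq j, j' \leq n$, the number $\h^i(\Omega^{j'}(j'-j))$ is 1 if $i = j = j'$ and 0 otherwise, so the terms can be recovered from the hypercohomology of the twists of the complex.

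Recall also that $\Omega^j(j)^\vee$ has fibre $\bigwedge^j(V/kv)$ at the point $[v]$, and that the morphisms $\Omega^{j'}(j')^\vee \ra \Omega^j(j)^\vee$ are the exterior multiplications by the elements of $\bigwedge^{j-j'}V$.
\end{remark}

\begin{lemma}\label{L:split}
Let $E$ be a standard bundle on $\p^n$ and let $1 \leq i \leq n-1$. Assume that $\tH^j(E(-j)) = 0$ for $1 \leq j \leq i$ and that $\tH^j(E(-2-j)) = 0$ for $i \leq j \leq n-2$. Then $\tH^i(E(-1-i)) \otimes \Omega^i(i+1)$ is a direct summand of $E$.
\end{lemma}

\begin{proof}
The second vanishing also holds for $j = n-1$, because $E$ is standard. Hence $B^1$ contains no $\Omega^j(j)$ with $j < i$ and $B^{-1}$ contains none with $j > i$. The summand $\tH^i(E(-1-i)) \otimes \Omega^i(i)$ of $B^0$ therefore splits off the monad.
\end{proof}

\begin{defin}\label{D:diagonal}
A globally generated bundle $E$ on $\p^n$, $n \geq 3$, is \emph{diagonal} if, for $1 \leq i \leq n-2$, the module $\tH^i_\ast(E)$ is concentrated in degree $-1-i$ and has dimension at most 2 over $k$. By \eqref{E:duality}, the complements of a diagonal bundle are diagonal.
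\end{defin}

\begin{lemma}\label{L:lift}
Let $E$ be a globally generated bundle on $\p^n$, $n \geq 4$. If $E_H$ is diagonal for every hyperplane $H$, then $E$ is diagonal.
\end{lemma}

\begin{proof}
Let $1 \leq i \leq n-3$. For $l \neq -1-i$, every non-zero linear form maps $\tH^i(E(l-1))$ onto $\tH^i(E(l))$. Hence $\tH^i(E(l)) = 0$ for $l < -1-i$, and then $\h^i(E(-1-i)) \leq 2$. Lemma~\ref{L:bml}(b) gives $\tH^i(E(-i)) = 0$, so $\tH^i(E(l)) = 0$ for $l \geq -i$. For $i = n-2$, apply the case $i = 1$ to a complement of $E$ and use \eqref{E:duality}.
\end{proof}

\begin{prop}\label{P:diagonal}
Let $E$ be an indecomposable standard bundle with $c_1 = 5$ on $\p^n$, $n \geq 4$. If $E$ is diagonal then it is as in item \emph{(i)}, \emph{(ii)}, \emph{(vii)} or \emph{(viii)} of Theorem~\ref{T:main}.
\end{prop}

\begin{proof}
If $\tH^i_\ast(E) \neq 0$ for some $i$ with $1 \leq i \leq n-2$, then $E \simeq \Omega^i(i+1)$ by Lemma~\ref{L:split}. The equation $\binom{n-1}{i} = 5$ gives $n = 6$ and $i \in \{1, 4\}$.

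Assume now that all these modules vanish. The monad of $E(-1)$ then has two parts. The part coming from $\tH^0$ has a multiple of $\Omega^j(j)$ in degree $-j$. The part coming from $\tH^{n-1}$ has a multiple of $\Omega^j(j)$ in degree $n-1-j$, for $j \leq n-1$. No differential goes from the second part to the first, for degree reasons. In the other direction, the only candidates are maps $\Omega^1(1) \ra \Omega^{n-1}(n-1)$ and $\sco \ra \Omega^{n-2}(n-2)$, which vanish. So the monad is the direct sum of its two parts, and one of them is zero by Remark~\ref{R:beilinson}. Thus $\tH^0(E(-1)) = 0$ or $\tH^{n-1}(E(-n)) = 0$. Passing to $P(E)$ interchanges these conditions, so it suffices to show that the second one implies $E \simeq \sco(5)$.

Under that condition $E$ is $(-1)$-regular, so $E(-1)$ is globally generated. A non-zero morphism $E(-1) \ra \sco$ would split, hence $\tH^n(E(-n-2)) = 0$. Since also $\tH^{n-1}(E(-n-1)) = 0$, the bundle $E$ is $(-2)$-regular. Therefore $0 \leq c_1(E(-2)) = 5 - 2\, \mathrm{rk}\, E$. If $E$ had rank 2, then $E^\vee \simeq E(-5)$ would give $\tH^{n-1}_\ast(E) = 0$. By Horrocks' criterion, a bundle without intermediate cohomology is a sum of line bundles. So $E$ has rank 1.
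\end{proof}

The last lemma of this section is needed only for items (iii) and (v).

\begin{lemma}\label{L:monad}
Put $B := \Omega^2(2) \oplus \Omega^1(1)$ if $n = 4$ and $B := \Omega^2(2)$ if $n = 5$. Let $E$ be a vector bundle on $\p^n$ such that the monad of $E(-1)$ has the form
\[
0 \lra \Omega^{n-1}(n-1) \overset{\partial}{\lra} B \oplus \sco \lra \sco \lra 0\, .
\]
Then $\sco(1)$ is a direct summand of $E$.
\end{lemma}

\begin{proof}
The component $\partial_1 \colon \Omega^{n-1}(n-1) \ra B$ is given by elements $w \in V$ and $\eta \in \bigwedge^2V$, where we put $w := 0$ if $n = 5$. Suppose that there is a vector $v \neq 0$ such that $w \in kv$ and the image $\bar\eta$ of $\eta$ in $\bigwedge^2(V/kv)$ has rank $\leq 2$. At the point $[v]$, the image of $\partial_1^\vee$ is $\bar\eta \wedge \bigwedge^{n-3}(V/kv)$, which has dimension $\leq n-2$. Then $\partial^\vee$ has rank $< n$ at $[v]$. This is impossible, because $E$ is locally free.

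So no such $v$ exists. For $n = 5$ this means that $\eta$ has rank 6, whence $\eta \wedge \bigwedge^2V = \bigwedge^4V$. For $n = 4$ it means that $w \neq 0$ and that $\eta$ has rank 4 modulo $w$, whence $w \wedge \bigwedge^2V + \eta \wedge V = \bigwedge^3V$. In both cases every morphism $\Omega^{n-1}(n-1) \ra \sco$ factors through $\partial_1$. After an automorphism of $B \oplus \sco$ of the form $(y, f) \mapsto (y, f - \psi(y))$, the second component of $\partial$ is therefore zero. The component $\sco \ra \sco$ of the other differential is zero as well, so $\sco$ splits off the monad.
\end{proof}

\section{The case $c_1 = 5$ on $\piv$}\label{S:p4}

In this section $E$ is a globally generated vector bundle of rank $r$ on $\piv$, with Chern classes $c_1 = 5$, $c_2$, $c_3$, $c_4$, and $F$ is a complement of $E$. We do not assume that $E$ is standard or indecomposable. We first fix some notation.

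\begin{remark}\label{R:generalities}
(a) By Bertini's theorem, $r-1$ general sections of $E$ give an exact sequence
\[
0 \lra (r-1)\sco \lra E \lra \sci_Y(5) \lra 0\, ,
\]
where $Y$ is a nonsingular surface of degree $c_2$, empty if $c_2 = 0$. It is connected, because any two surfaces in $\piv$ meet. It can be identified with the zero locus of a section of $E \boxtimes \sco(1)$ on $\piv \times \p^{r-2}$, and adjunction gives $\omega_Y \simeq \sco_Y(0,1)$. Hence $\omega_Y$ is globally generated, $K_Y$ has degree $c_3$, and $K_Y^2 = c_4$. The double point formula \cite[App.~A, 4.1.3]{hag} reads
\begin{equation}\label{E:double}
12\chi(\sco_Y) = 2c_4 + 5c_3 + c_2(10 - c_2)\, .
\end{equation}

Given \emph{any} hyperplane $H$, one can choose the sections so that $C := Y \cap H$ is a nonsingular curve. It is connected, $\sci_C(5)$ is globally generated, and $\omega_C(-1)$ is globally generated of degree $c_3$. Here $\sci_C$ is the ideal sheaf in $H \simeq \piii$. One has $\tH^1(E_H(l-5)) \simeq \tH^1(\sci_C(l))$ for all $l$, and $\tH^0(E_H(l-5)) \simeq \tH^0(\sci_C(l))$ for $l \leq 4$.

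(b) Put $x_j := (-1)^j\chi(E(-1-j))$. By Remark~\ref{R:beilinson}, the $x_j$ are the coordinates of $E$ in the basis $\Omega^j(j+1)$, $0 \leq j \leq 4$, of the Grothendieck group of $\piv$. Put
\[
m := x_1 + x_2 = -\chi(E_H(-2))\, .
\]
Comparing first Chern classes, and applying Riemann--Roch to $E(-2)$ on a plane and on $H$, one gets
\begin{equation}\label{E:chern}
5 = x_0 + 3m + x_3\, , \quad c_2 = 10 + m + x_2 + x_3\, , \quad c_3 = 5c_2 - 40 - 2m\, .
\end{equation}

(c) By \eqref{E:duality} on $H$, the bundles $E$ and $F$ have the same invariant $m$. Thus $c_2(F) = 25 - c_2$ and $c_3(F) = 5c_2(F) - 40 - 2m$. Lemma~\ref{L:segre}(a), applied on $H$, shows that if $C$ lies on a surface of degree $s \leq 4$ then
\begin{equation}\label{E:segre}
2m \leq s(25 - c_2) - 40\, .
\end{equation}

(d) Assume that $c_2 \leq 12$. Let $C' \subset H$ be the curve associated to $F$ as in (a), and put
\[
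M_l := \tH^1(\sci_C(l))\, ,\ \ M'_l := \tH^1(\sci_{C'}(l))\, ,\ \ a := \h^0(\sci_C(3))\, ,\ \ b := \h^0(\sci_{C'}(3))\, .
\]
By \eqref{E:duality}, $M'_l \simeq M_{6-l}^\vee$, $\h^2(E_H(-2)) = b$ and $\h^3(E_H(-2)) = 0$. Therefore
\begin{equation}\label{E:m3}
\dim M_3 = \dim M'_3 = m + a + b\, .
\end{equation}
The curve $C'$ has degree $\geq 13$ and is cut out by quintics. By B\'ezout's theorem it lies on no quadric, and $b \leq 1$. Applying \eqref{E:segre} to $F$, one finds that
\begin{equation}\label{E:b}
b = 1 \ \Longrightarrow \ 2m \leq 3c_2 - 40 \leq -4\, .
\end{equation}
Note that $E_H$ is diagonal if and only if $\dim M_3 \leq 2$ and $M_l = M'_l = 0$ for $l \leq 2$.
\end{remark}

The next result is the heart of the proof.

\begin{prop}\label{P:numerical}
If $c_2 \leq 12$ and $m \geq 0$ then one of the following holds:
\begin{enumerate}
\item[(i)] $m \leq 1$, $x_2 \geq 0$ and $x_3 \geq 0$;
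\item[(ii)] $m = 2$, $(x_0, x_1, x_2, x_3) = (0, 1, 1, -1)$ and $(c_2, c_3, c_4) = (12, 16, 8)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first exclude the small values of $c_2$.

\step{Claim}{$c_2 \geq 10$.}
\emph{Indeed}, suppose that $c_2 \leq 9$. Since $0 \leq c_3 = 5c_2 - 40 - 2m$, the pair $(c_2, c_3)$ is $(8,0)$, $(9,1)$, $(9,3)$ or $(9,5)$. The Hodge index theorem on $Y$ gives $0 \leq c_4 \leq c_3^2/c_2 < 3$. Then \eqref{E:double} leaves only $(c_2, c_3, c_4) = (9,5,1)$ or $(9,3,0)$. In the first case $\vert K_Y \vert$ maps $Y$ birationally onto $\pii$, which is absurd as $p_g(Y) > 0$.

In the second case $\chi(\sco_Y) = 2$. The Stein factorization of the canonical morphism is an elliptic fibration $f$, and $\omega_Y \simeq f^\ast N$ with $N$ globally generated. A general fibre has degree $\geq 3$ in $\piv$ and $c_3 = 3$, so $N$ has degree 1 and the base is $\pj$. The canonical bundle formula \cite[V.12]{bhpv} gives $\deg f_\ast\omega_Y = \chi(\sco_Y) - 2$ for a minimal elliptic fibration over $\pj$. Hence $\chi(\sco_Y) = 3$, a contradiction.

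\vskip2mm

Let $\mathbb G$ be the Grassmannian of lines in $\piv$, and let $p$, $q$ be the projections of the incidence variety onto $\piv$ and $\mathbb G$. On any line $L$, the bundle $E_L$ is a sum of line bundles of non-negative degrees, so $\h^0(E_L(-1)) = 5$ and $\h^1(E_L(-1)) = 0$. Consequently, $\scv := \mathrm{R}q_\ast p^\ast(E(-1))$ is a vector bundle of rank 5, and
\[
c_6(\scv^\vee) = 0\, .
\]

We compute this class. Let $Q$ be the rank 3 tautological quotient of $V \otimes \sco_{\mathbb G}$, and put $\sigma_i := c_i(Q)$ and $z := 1 + \sigma_1$. The bundle $p^\ast(\Omega^1(1))$ contains $q^\ast Q^\vee$, and the quotient is a line bundle of degree $-1$ on the fibres of $q$. Hence $\mathrm{R}q_\ast p^\ast(\Omega^j(j)) \simeq \bigwedge^jQ^\vee$, and $\scv^\vee = \sum x_j\bigwedge^jQ$ in the Grothendieck group of $\mathbb G$ (compare \cite[Thm.~1.2]{es}). One has
\[
c(Q) = z + \sigma_2 + \sigma_3\, , \quad c({\textstyle\bigwedge}^2Q) = z^2 + \sigma_2z - \sigma_3\, , \quad c({\textstyle\bigwedge}^3Q) = z\, .
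\]
Put $e := c_2 - 10 = x_1 + 2x_2 + x_3$. Since $\dim {\mathbb G} = 6$, it follows that
\begin{align*}
c(\scv^\vee) &= z^e\Bigl(1 + \frac{\sigma_2}{z} + \frac{\sigma_3}{z}\Bigr)^{x_1}\Bigl(1 + \frac{\sigma_2}{z} - \frac{\sigma_3}{z^2}\Bigr)^{x_2}\\
&= \sum_{i=0}^3\binom{m}{i}\sigma_2^iz^{e-i} + \sigma_3(x_1z^{e-1} - x_2z^{e-2})\\
&\qquad + (m-1)\sigma_2\sigma_3(x_1z^{e-2} - x_2z^{e-3}) + \Bigl(\binom{m}{2} - 2x_1x_2\Bigr)\sigma_3^2\, .
\end{align*}
By Pieri's formula,
\[
\sigma_1^6 = 5\, , \quad \sigma_1^4\sigma_2 = 3\, , \quad \sigma_1^2\sigma_2^2 = 2\, , \quad \sigma_2^3 = \sigma_1^3\sigma_3 = \sigma_1\sigma_2\sigma_3 = \sigma_3^2 = 1\, .
\]
With binomial coefficients understood as polynomials in the upper entry, one obtains
\begin{align*}
c_6(\scv^\vee) &= 5\binom{e}{6} + 3m\binom{e-1}{4} + 2\binom{m}{2}\binom{e-2}{2} + \binom{m}{3}\\
&\qquad + x_1\binom{e-1}{3} - x_2\binom{e-2}{3}\\
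&\qquad + (m-1)\bigl((e-2)x_1 - (e-3)x_2\bigr) + \binom{m}{2} - 2x_1x_2\, .
\end{align*}
After substituting $x_1 = m - x_2$, the equation $c_6(\scv^\vee) = 0$ becomes
\begin{alignat*}{2}
2x_2^2 + 3mx_2 + m(m+1) + \tfrac{1}{6}(m^3 - m) &= 0 &\qquad &\text{if } e = 0\, ,\\
2x_2^2 + (m-2)x_2 + \tfrac{1}{6}(m^3 - m) &= 0 &&\text{if } e = 1\, ,\\
2x_2^2 - (m+1)x_2 + \tfrac{1}{6}(m^3 - m) &= 0 &&\text{if } e = 2\, .
\end{alignat*}
Each of these quadratic equations in $x_2$ has negative discriminant for $m \geq e+1$. The integer solutions $(e, m, x_2)$ with $0 \leq m \leq e$ are
\[
(0,0,0),\ (1,0,0),\ (1,0,1),\ (1,1,0),\ (2,0,0),\ (2,1,0),\ (2,1,1),\ (2,2,1)\, .
\]
As $x_3 = e - m - x_2$, the first seven satisfy (i). For the last one, \eqref{E:chern} gives the values of the $x_j$ and $c_3 = 16$. Moreover,
\[
1 = x_2 = \chi(\sci_Y(2)) = 15 - \chi(\sco_Y) - 2c_2 + c_3\, ,
\]
so $\chi(\sco_Y) = 6$, and $c_4 = 8$ by \eqref{E:double}.
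\end{proof}

We now treat in turn the cases $m < 0$, $m \in \{0, 1\}$ and $m = 2$, with the notation of Remark~\ref{R:generalities}(d).

\begin{prop}\label{P:mnegative}
If $c_2 \leq 12$ and $m < 0$ then $E$ is diagonal.
\end{prop}

\begin{proof}
By Lemma~\ref{L:lift}, it suffices to show that $E_H$ is diagonal for an arbitrary hyperplane $H$. This is clear if $C$ is empty or ACM.

\step{Case 1}{$C$ lies on a quadric.}
A nonsingular curve in a plane or on a quadric cone is a complete intersection or is linked to a line, so it is ACM. Suppose that $C$ has type $(u,v)$, $u \leq v$, on a nonsingular quadric. Then $v \leq 5$ because $\sci_C(5)$ is globally generated, and $0 \leq c_3 = 2uv - 3u - 3v$ forces $u \geq 3$. Hence $M_l \simeq \tH^1(\sco_{\pj \times \pj}(l-u, l-v))$ is zero, except for $(u,v,l) = (3,5,3)$, when it has dimension 1.

\step{Case 2}{$C$ lies on no quadric.}
Since $\omega_C(-1)$ is globally generated, $\omega_C$ is very ample, so $C$ has no map of degree 1 or 2 onto $\pj$. Thus $c_3 = 0$ or $c_3 \geq 3$. By Castelnuovo's theorem \cite[IV, 6.4]{hag}, the genus of a curve of degree $c_2$ lying on no quadric satisfies $g < \lfloor (c_2-2)^2/4 \rfloor$. For $c_2 \leq 7$, this would make $c_3 = 2g - 2 - c_2$ negative or equal to 1. Hence $c_2 \geq 8$.

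If $a \geq 2$ then $C$ is the intersection of two cubics or is linked by them to a line, so it is ACM. Assume that $a \leq 1$. By \eqref{E:b} one has $m + b \leq -1$, so \eqref{E:m3} gives $a = 1$, $m = -1-b$ and $M_3 = M'_3 = 0$. Lemma~\ref{L:curves}(b),(c) shows that $M'_l = 0$ for $l \leq 2$. If $c_2 \geq 10$, Lemma~\ref{L:curves}(b) also gives $M_l = 0$ for $l \leq 2$. If $c_2 \leq 9$, then $b = 0$ by \eqref{E:b}, so $m = -1$ and $c_3 = 5c_2 - 38$. As $c_3 \neq 2$, the curve $C$ has degree 9 and genus 9, and Lemma~\ref{L:curves}(a) applies.
\end{proof}

\begin{prop}\label{P:m01}
If $c_2 \leq 12$ and $m \in \{0, 1\}$ then $E$ is diagonal.
\end{prop}

\begin{proof}
The bundles $E$ and $P(P(E))$ have a common complement, so we may assume that $E$ is standard. By Prop.~\ref{P:numerical}, $c_2 \geq 10 + m$ and $x_1 \leq 1$. Let $H$ be an arbitrary hyperplane. Then $b = 0$ by \eqref{E:b}. By \eqref{E:segre} the curve $C$ lies on no quadric, so $a \leq 1$ by B\'ezout's theorem. In particular, $\dim M_3 \leq 2$.

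\step{Claim 1}{$M'_l = 0$ for $l \leq 2$.}
\emph{Indeed}, if $\dim M_3 \leq 1$ this is Lemma~\ref{L:curves}(c). Otherwise $m = a = 1$, and \eqref{E:segre} with $s = 3$ gives $c_2 \leq 11$. Then $c_2 = 11$, the curve $C'$ has degree 14, and Lemma~\ref{L:curves}(d) applies.

\step{Claim 2}{$\tH^j(E(-j)) = 0$ for $j = 1, 2, 3$.}
\emph{Indeed}, $b = 0$ implies $\tH^0(F(l)) = 0$ for $l \leq -2$, so $\tH^3(E(-3)) = \tH^3(E(-2)) = 0$. For every $H$ one has $\tH^2(E_H(-2)) = 0$ and $\h^1(E_H(-2)) \leq 2$, so $\tH^2(E(-2)) = 0$ by Lemma~\ref{L:bml}(b). Since $C$ lies on no quadric, $\tH^0(E(-3)) = 0$ and $\h^0(E(-2)) \leq a$. Therefore $\h^1(E(-2)) = \h^0(E(-2)) + x_1 \leq 2$. Finally, $\tH^1(E_H(-1)) = 0$ for every $H$ by Claim 1, and Lemma~\ref{L:bml}(b) gives $\tH^1(E(-1)) = 0$.

\step{Claim 3}{$\tH^2(E(-4)) = 0$ and $\tH^1(E(-3)) = 0$.}
\emph{Indeed}, by Severi's theorem \cite{sev}, the only nonsingular surface in $\piv$ with $\tH^1(\sci_Y(1)) \neq 0$ is the projected Veronese surface. As $p_g(Y) > 0$, one gets $\tH^1(E(-4)) = 0$. Put $s := \h^3(E(-4))$ and $s' := \h^2(E(-3))$. The vanishings obtained so far give
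\[
x_3 - s = -\h^2(E(-4))\, , \qquad x_2 - s' = -\h^1(E(-3))\, .
\]
By Claim 2 and Lemma~\ref{L:split}, $E \simeq E_1 \oplus s\, \Omega^3(4)$. Consider the globally generated bundle $E_1 \oplus s\, \sco(1)$. It has $c_1 = 5$ and the same $m$ as $E$, while its invariants $c_2$ and $x_3$ are those of $E$ diminished by $s$. Prop.~\ref{P:numerical}, applied to this bundle, gives $x_3 - s \geq 0$. Thus $\tH^2(E(-4)) = 0$.

Lemma~\ref{L:split} now shows that $E \simeq E_2 \oplus s'\Omega^2(3)$. The globally generated bundle $E_2 \oplus s'\Omega^1(2)$ has $c_1 = 5$ and the same $m$ as $E$, while its invariants $c_2$ and $x_2$ are those of $E$ diminished by $s'$. Prop.~\ref{P:numerical} gives $x_2 - s' \geq 0$, that is, $\tH^1(E(-3)) = 0$.

\vskip2mm

By Claim 3, $M_2 \simeq \tH^1(E_H(-3))$ vanishes, hence $M_l = 0$ for $l \leq 2$ by Lemma~\ref{L:curves}. So $E_H$ is diagonal for every $H$, and Lemma~\ref{L:lift} concludes the proof.
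\end{proof}

\begin{prop}\label{P:m2}
Assume that $c_2 \leq 12$ and $m = 2$. Then $\tH^i(E(-5)) = 0$ for $i \leq 2$,
\[
\h^2(E(-4)) = \h^2(E(-3)) = \h^1(E(-2)) = 1\, , \quad \h^0(E(-1)) = \h^1(E(-1)) \leq 1\, ,
\]
and all the other groups $\tH^i(E(l))$ with $-4 \leq l \leq -1$ vanish. If, moreover, $E$ is standard and indecomposable then it is as in item \emph{(iii)} of Theorem~\ref{T:main}.
\end{prop}

\begin{proof}
The invariants of $E$ are given by Prop.~\ref{P:numerical}(ii), and $F$ has Chern classes $5$, $13$, $21$, $21$. By \eqref{E:segre} and \eqref{E:b}, $a = b = 0$ for every $H$. So $E_H(-2)$ has cohomology only in degree 1, of dimension 2. By Lemma~\ref{L:bml}(c), $E(-2)$ has cohomology only in degree 1 and $E(-3)$ only in degree 2. The dimensions are $x_1 = 1$ and $x_2 = 1$.

Since $\tH^0(E_H(l)) = 0$ for $l \leq -2$, it follows that $\tH^0(E(l)) = \tH^1(E(l)) = 0$ for $l \leq -3$. The same argument applies to $F$, so $\tH^2(E(-1)) \simeq \tH^1(F(-4))^\vee = 0$. As $c_4 < c_3$, Lemma~\ref{L:segre}(a) gives $\tH^0(F(-1)) = 0$. Hence $\tH^3(E(l)) = \tH^4(E(l)) = 0$ for $-4 \leq l \leq -1$, by \eqref{E:duality}. Now $x_3 = -1$ and $x_0 = 0$ mean that $\h^2(E(-4)) = 1$ and that $\h^0(E(-1)) = \h^1(E(-1))$. Call this last number $t$. Since $21 - 2 \cdot 21 + 13 < 0$, Lemma~\ref{L:segre}(b) gives $t \leq 1$.

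Next, $\h^1(E_H(-3)) \leq \h^2(E(-4)) = 1$ for every $H$. Also, $\tH^0(E_\Pi(-3)) = 0$ for every plane $\Pi$, by Lemma~\ref{L:segre}(a), because $13 < 3 \cdot 5$. Lemma~\ref{L:bml}(a), applied on $H$, gives $\tH^1(E_H(-4)) = 0$. Applied on $\piv$, it then gives $\tH^2(E(-5)) = 0$.

If $E$ is standard, the monad of $E(-1)$ is therefore
\[
0 \lra \Omega^3(3) \lra \Omega^2(2) \oplus \Omega^1(1) \oplus t\sco \lra t\sco \lra 0\, .
\]
If $E$ is also indecomposable then $t = 0$, by Lemma~\ref{L:monad}.
\end{proof}

\section{The case $c_1 = 5$ on $\p^n$, $n \geq 5$}\label{S:pn}

In view of Lemma~\ref{L:lift}, only the exceptional Chern classes remain to be examined.

\begin{prop}\label{P:pn}
Let $E$ be a globally generated bundle on $\p^n$, $n \geq 5$, with $(c_1, c_2, c_3) = (5, 12, 16)$. Then $n = 5$. If, moreover, $E$ is standard and indecomposable then it is as in item \emph{(v)} of Theorem~\ref{T:main}.
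\end{prop}

\begin{proof}
Assume first that $n = 5$. Prop.~\ref{P:m2} applies to $E_H$ for every hyperplane $H$. Thus $E_H(-4)$, $E_H(-3)$ and $E_H(-2)$ have 1-dimensional cohomology, in degrees 2, 2 and 1, respectively. We apply Lemma~\ref{L:bml}(c) to these three twists. By the first, $E(-4)$ has cohomology only in degree 2, and by the second only in degree 3. So $E(-4)$ is acyclic. It follows that $E(-5)$ and $E(-3)$ have 1-dimensional cohomology, in degrees 3 and 2, respectively. The third twist now shows that $E(-2)$ is acyclic, whence $\tH^i(E(-1)) \simeq \tH^i(E_H(-1))$ for all $i$. Finally, $\tH^i(E(-6)) = 0$ for $i \leq 3$ by Lemma~\ref{L:bml}(a), because $\tH^{i-1}(E_H(-5)) = 0$.

If $E$ is standard, the monad of $E(-1)$ is therefore
\[
0 \lra \Omega^4(4) \lra \Omega^2(2) \oplus t\sco \lra t\sco \lra 0\, , \quad t \leq 1\, .
\]
If $E$ is also indecomposable then $t = 0$, by Lemma~\ref{L:monad}.

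To exclude $n \geq 6$, we may assume that $n = 6$. We have just seen that $E_H(-2)$ and $E_H(-4)$ are acyclic for every $H$, and that $E_H(-3)$ is not. By Lemma~\ref{L:bml}(c), $E(-3)$ and $E(-4)$ are acyclic. Then so is $E_H(-3)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume that $c_2 \leq 12$, and put $m := \frac{1}{2}(5c_2 - 40 - c_3)$. If $m \leq 1$, the restriction of $E$ to every 4-plane is diagonal, by Prop.~\ref{P:mnegative} and Prop.~\ref{P:m01}. Then $E$ is diagonal by Lemma~\ref{L:lift}, and Prop.~\ref{P:diagonal} applies. If $m \geq 2$ then $(c_2, c_3) = (12, 16)$ by Prop.~\ref{P:numerical}, and $E$ is as in (iii) or (v) by Prop.~\ref{P:m2} and Prop.~\ref{P:pn}.

If $c_2 \geq 13$ then $E \simeq P(E')$, where $E' := P(E)$ is indecomposable and standard, with $c_2(E') \leq 12$. If $E'$ is diagonal then so is $E$, and Prop.~\ref{P:diagonal} applies. Otherwise there is an exact sequence
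\[
0 \lra \Omega^{n-1}(n) \lra B(1) \lra E' \lra 0\, ,
\]
with $n$ and $B$ as in Lemma~\ref{L:monad}. Its terms are globally generated and it is exact on global sections, so it induces an exact sequence
\[
0 \lra E \lra P(B(1)) \lra P(\Omega^{n-1}(n)) \lra 0\, .
\]
The Koszul complex gives $P(\Omega^j(j+1)) \simeq \Omega^{j+1}(j+1)^\vee \simeq \Omega^{n-1-j}(n-j)$. Hence $P(B(1)) \simeq B(1)$ and $P(\Omega^{n-1}(n)) \simeq \sco(1)$, and $E$ is as in (iv) or (vi).
\end{proof}

\appendix
\section{A lemma on curves in $\piii$}\label{A:curves}

We prove here the vanishing statement used in Prop.~\ref{P:mnegative} and Prop.~\ref{P:m01}.

\begin{lemma}\label{L:curves}
Let $C \subset \piii$ be a nonsingular connected curve of degree $d$ and genus $g$, such that $\sci_C(5)$ is globally generated and $a := \h^0(\sci_C(3)) \leq 1$. Put $M_l := \tH^1(\sci_C(l))$. If $M_2 = 0$ then $M_l = 0$ for all $l \leq 2$. Moreover, $M_2 = 0$ in each of the following cases:
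\begin{enumerate}
\item[(a)] $d = g = 9$;
\item[(b)] $d \geq 10$, $a = 1$ and $M_3 = 0$;
\item[(c)] $d \geq 13$, $a = 0$ and $\dim M_3 \leq 1$;
\item[(d)] $d = 14$ and $\dim M_3 \leq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a \leq 1$, the curve lies on no quadric. Let $\Gamma$ be its intersection with a plane $\Pi$ of equation $h = 0$. We use the exact sequences
\[
\tH^0(\sci_C(l)) \lra \tH^0(\sci_{\Gamma, \Pi}(l)) \lra M_{l-1} \overset{h}{\lra} M_l\, .
\]
If $M_2 = 0$ then $\Gamma$ lies on at most one cubic, hence on no conic. So $M_{l-1}$ injects into $M_l$ for $l \leq 2$, which proves the first assertion.

(a) $\sco_C(2)$ is non-special and has 10 independent sections. Since $C$ lies on no quadric, they all come from $\piii$.

(b) The cubic surface containing $C$ is irreducible, and so is its section by a general plane $\Pi$. As $d \geq 10$, this section is the only cubic curve containing $\Gamma$. Hence $M_2$ injects into $M_3 = 0$.

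(c) Suppose that $\xi \in \tH^0(\sco_C(2))$ does not come from a quadratic form. As $\dim M_3 \leq 1$, there are independent linear forms $h_1, h_2, h_3$ and cubic forms $f_1, f_2, f_3$ with $h_i\xi = f_i$ on $C$. By the choice of $\xi$, the form $h_1$ does not divide $f_1$. The quartics $h_1f_2 - h_2f_1$ and $h_1f_3 - h_3f_1$ are thus linearly independent, even modulo $h_1$. They vanish on $C$, so they are irreducible, because $a = 0$. Their complete intersection has degree 16 and contains both $C$ and the plane cubic $h_1 = f_1 = 0$. Hence $d = 13$ and $C$ is linked to this plane cubic. Then $C$ is ACM, which contradicts the existence of $\xi$.

(d) A non-zero element of $M_2$ would be annihilated by some linear form $h \neq 0$, and the corresponding scheme $\Gamma$, of length 14, would lie on a cubic curve. A general quintic through $\Gamma$ meets this cubic in a complete intersection $Z$ of length 15. By the Cayley--Bacharach theorem \cite[Thm.~CB7]{egh}, a plane curve of degree $3 + 5 - 3 = 5$ containing a subscheme of $Z$ of colength 1 contains $Z$. This is impossible, because $\Gamma$ is cut out by quintics.
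\end{proof}

\end{document}
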